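\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Inst}{\operatorname{Inst}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\eps}{\varepsilon}

\title[The Kato--Matsumoto bound for disentanglements]{A short proof of the Kato--Matsumoto bound for disentanglements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pe\~nafort Sanchis and Zach used the dimension of the instability locus to bound the degrees in which a disentanglement of a dimensionally correct corank one germ $(\CC^n,0)\to(\CC^N,0)$, $n<N$, has rational homology. We give a short proof of their theorem. Ordinary Morse theory for one explicit function on a ball replaces the polar curves, the induction over hyperplane sections and the appeal to Hamm's theorem. No perverse sheaves are used.

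\medskip\noindent
MSC classification: 58K15, 58K60, 32S30.

\noindent
Keywords: Disentanglements, vanishing homology, Morse theory.
\end{abstract}

\maketitle

\section{Introduction}

By theorems of Milnor \cite{Milnor68} and Hamm \cite{Hamm}, the Milnor fibre of an $m$-dimensional isolated complete intersection singularity has reduced homology only in degree $m$. For a hypersurface with a singular locus of dimension $d$, Kato and Matsumoto \cite{KM} showed that the possible degrees are $m-d,\dots,m$.

There is a parallel theory for finite map germs $f\colon(\CC^n,0)\to(\CC^N,0)$, $n<N$. The role of the Milnor fibre is played by a disentanglement, the image of a stable perturbation, and that of the singular locus by the instability locus. Isolated instabilities were treated by Mond \cite{Mond}, Goryunov and Mond \cite{GM}, and Houston \cite{Houston}. The analogue of the Kato--Matsumoto theorem for corank one germs is due to Pe\~nafort Sanchis and Zach \cite{PZ}.

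We know of two proofs of their result. The original one first extends the Kato--Matsumoto theorem to complete intersections. It does so by induction on $d$, starting from Hamm's theorem, and each step requires L\^e's polar curves and an analysis of the critical points on the boundary of the Milnor fibre. The second proof, by Liu, Pe\~nafort Sanchis and Zach \cite{LPZ}, covers all perturbations and all coranks. It rests on Houston's theorem that certain sheaves attached to the multiple point spaces are perverse, and on the theorem that vanishing cycles preserve perversity. For $N=n+1$ an argument of this kind appears already in Hepler and Massey \cite[Proposition 2.1]{HM}.

The proof given here assumes no connectivity theorem, not even for isolated singularities. We show directly that a cohomology class of low degree on a nearby fibre, after restriction to a smaller ball, \emph{extends to that ball} (Theorem \ref{thm:extension}). This needs only Sard's theorem and ordinary Morse theory on an open subset of an affine space. Stratifications enter only in the definition of a disentanglement. For the upper bound on the degrees we quote the classical vanishing of the homology of a Stein space above its dimension. The argument applies to every perturbation, stable or not, but we do not recover the results of \cite{LPZ} in higher corank.

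Several ingredients are borrowed. The equations of the multiple point spaces and Lemma \ref{lem:submersion} are due to Marar and Mond \cite{MM}, and Lemma \ref{lem:resolution} to Goryunov and Mond \cite{GM}; we include short proofs of both lemmas. The plan of combining them with a statement on complete intersections is that of \cite{PZ}. The index estimate in Lemma \ref{lem:index} is a variant of those of Andreotti and Frankel \cite{AF} and Bott \cite{Bott}. Building an ambient neighbourhood from a perturbed zero set by Morse theory is the method of Siersma \cite{Siersma}, used in \cite{Mond}, and cutting by generic linear forms to reach an isolated singularity is standard. What we have not seen elsewhere is the function \eqref{eq:phi}, whose two cut-off terms remove the induction and the boundary.

\section{Overview and results}

Let $f\colon(\CC^n,0)\to(\CC^N,0)$, $0<n<N$, be a finite holomorphic germ and $F=(f_t,t)$ a one-parameter unfolding of $f$. Let $Z_t$ be the part of the image of $f_t$ inside a closed ball of radius $\eps$, where $0<|t|\ll\eps\ll1$; see Section \ref{sec:fibration}. If $F$ is a stabilization, or a topological stabilization, then $Z_t$ is called a \emph{disentanglement} of $f$.

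\begin{theorem}[{cf.\ \cite[Theorem 2.1]{PZ}}]\label{thm:main}
Suppose that $f$ has corank one and is dimensionally correct, and let $d=\dim\Inst(f)$. For every one-parameter unfolding of $f$, the group $\tilde H_q(Z_t,\QQ)$ vanishes unless
\begin{equation}\label{eq:degrees}
q=kn-(k-1)(N-1)-s,\qquad 1<k\le\left\lfloor\frac{N}{N-n}\right\rfloor,\quad 0\le s\le d,
\end{equation}
for some integers $k$ and $s$. In particular, for $N=n+1$ it vanishes unless $n-d\le q\le n$.
\end{theorem}

Corank one means that $\D f(0)$ has rank $n-1$. The other terms are recalled in Section \ref{sec:prelim}. A stable germ has only trivial unfoldings, and then $Z_t$ is contractible. We therefore assume throughout that $d\ge0$.

\begin{remark}
In the arXiv version of \cite{PZ} the degrees are printed as $k(n+1)-(k-1)N-s$, which exceeds \eqref{eq:degrees} by one. This is a misprint. The proof given there yields \eqref{eq:degrees}, which also agrees with the case $N=n+1$ as stated there and with the statement in \cite{LPZ}. The following example from \cite{PZ} shows that the correction is necessary.
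\end{remark}

\begin{example}\label{ex:edge}
The cuspidal edge $f(u,x)=(u,x^2,x^3)$ has $n=2$, $N=3$ and $d=1$. The image of $f_t(u,x)=(u,x^2,x^3+tx)$ is the product of a line and a nodal cubic, and $Z_t$ is homotopy equivalent to a circle. Formula \eqref{eq:degrees} allows $q=1,2$, while the misprinted one allows only $q=2,3$.
\end{example}

The phrase \emph{for small $t$} means for all $t$ in a punctured disc around $0$, whose radius may depend on all previous choices. \emph{Balls} are closed and centred at the origin. We use sheaf cohomology, with coefficients in $\QQ$ unless another sheaf is indicated. On the triangulable spaces below it is dual to rational singular homology, so it suffices to prove Theorem \ref{thm:main} in cohomology.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stability and unfoldings}

A representative of $f$ is \emph{stable at $y$} if every unfolding of its multi-germ at $f^{-1}(y)$ is trivial. The points $y$ where this fails form the \emph{instability locus} $\Inst(f)$, an analytic set. Suppose that $f$ is stable at $y$ and let $\zeta$ be a holomorphic $\CC^N$-valued germ at $f^{-1}(y)$. Differentiating a trivialization of $f+\tau\zeta$ at $\tau=0$ gives germs of vector fields $\xi$ at $f^{-1}(y)$ and $\eta$ at $y$ with
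\begin{equation}\label{eq:stable}
\zeta=\D f(\xi)+\eta\circ f.
\end{equation}

Since $f$ has corank one, $n-1$ components of $f_t$ can be taken as coordinates on the source. After reordering the coordinates of the target we thus have
\[
f_t(u,x)=(u,h_t(u,x)),\qquad u\in\CC^{n-1},\quad x\in\CC,\quad h_t(u,x)\in\CC^{N-n+1}.
\]
We fix an open polydisc $X=U\times E\subset\CC^{n-1}\times\CC$ around $0$ such that the maps $f_t$ are defined near $\overline X$ and $0$ is the only zero of $f$ on $\overline X$.

\subsection{Multiple point spaces}

For $z=(u,x_1,\dots,x_k)\in U\times E^k$ put $P(x)=(x-x_1)\cdots(x-x_k)$ and divide with remainder:
\begin{equation}\label{eq:division}
h_t(u,x)=Q(x)P(x)+R(x),\qquad \deg R<k.
\end{equation}
Both $Q$ and $R$ depend holomorphically on $(z,t)$. Let $g^k_t(z)\in\CC^{(k-1)(N-n+1)}$ be the list of coefficients of $x,\dots,x^{k-1}$ in $R$. The \emph{$k$-th multiple point space} of $f_t$ is
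\[
D^k_t=(g^k_t)^{-1}(0)=\{z\in U\times E^k : h_t(u,\cdot)\text{ is constant modulo }P\}.
\]
By Newton's interpolation formula, these equations differ by a unitriangular matrix from the divided differences used in \cite{MM,PZ}.

The following facts are immediate from the definition. We have $D^1_t=X$. The group $S_k$ acts on $D^k_t$ by permuting the $x_j$, and omitting one $x_j$ maps $D^{k+1}_t$ to $D^k_t$. For $z\in D^k_t$ all points $(u,x_j)$ have the same image under $f_t$, which we call $\pi_k(z)$. Conversely, any $k$ distinct points with the same image define a point of $D^k_t$.

\begin{definition}
The germ $f$ is \emph{dimensionally correct} if every germ $(D^k_0,0)$ is empty or has dimension
\[
m_k=(n-1+k)-(k-1)(N-n+1)=kn-(k-1)N.
\]
In particular it is empty when $m_k<0$, that is, when $k>N/(N-n)$.
\end{definition}

\begin{lemma}[\cite{MM}]\label{lem:submersion}
If $z\in D^k_0$ and $f$ is stable at $y=\pi_k(z)$, then $g^k_0$ is a submersion at $z$. Consequently, near the origin, the points of $D^k_0$ where $g^k_0$ is not a submersion form a set of dimension at most $d$.
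\end{lemma}

\begin{proof}
Write $\equiv$ for congruence modulo $P$ of germs in $x$ at $\{x_1,\dots,x_k\}$, and put $P_j=P/(x-x_j)$. By \eqref{eq:division}, the derivative of $R$ in a direction $(\dot u,\dot x_1,\dots,\dot x_k)$ satisfies
\[
\dot R\equiv\partial_uh_0\cdot\dot u+Q\sum\nolimits_j\dot x_jP_j.
\]
Let $v(x)$ be any $\CC^{N-n+1}$-valued polynomial of degree less than $k$. Solve \eqref{eq:stable} for $\zeta=(0,v)$ and write $\xi=(\xi_u,\xi_x)$. Since $z\in D^k_0$, we have $\eta\circ f\equiv\eta(y)$ and $\partial_xh_0\equiv Q\sum_jP_j$. So the first $n-1$ components of \eqref{eq:stable} say that $\xi_u$ is congruent to a constant $\dot u$, and the others give
\[
v\equiv\partial_uh_0\cdot\dot u+Q\sum\nolimits_j\xi_x(u,x_j)P_j+\text{constant}.
\]
With $\dot x_j=\xi_x(u,x_j)$, the polynomials $\dot R$ and $v$ differ by a constant. Hence $\D g^k_0(z)$ is surjective. The last assertion follows because $\pi_k$ is finite at the origin.
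\end{proof}

\section{Milnor fibrations and disentanglements}

\subsection{The fibration theorem}\label{sec:fibration}

Put
\[
X_t(\eps)=\{p\in X:|f_t(p)|\le\eps\},\qquad Z_t(\eps)=f_t(X_t(\eps)).
\]
We recall the standard construction of $Z_t$, following L\^e \cite{Le}. The image of $F$ has a Whitney stratification which satisfies Thom's condition for the function $t$ and in which the central fibre is a union of strata. One chooses $\eps_0$ so that all spheres of radius at most $\eps_0$ are transverse to the strata of the central fibre. For $\eps\le\eps_0$ the spaces $Z_t(\eps)$ then form a fibre bundle over a small punctured disc, and $Z_t$ is its fibre.

The choice of radius is immaterial: for $0<\eps'<\eps\le\eps_0$,
\begin{equation}\label{eq:radius}
Z_t(\eps')\hookrightarrow Z_t(\eps)\quad\text{is a homotopy equivalence for small }t.
\end{equation}
Indeed, by Thom's condition and compactness, the spheres with radius in $[\eps',\eps]$ remain transverse to the strata of the fibre over $t$. The shell between the two radii is then a product, by the first isotopy lemma. We use nothing about this construction except \eqref{eq:radius}.

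\subsection{Induced deformations of multiple point spaces}

By continuity, for given $\eps$ the sets $X_t(\eps)$ contain a fixed neighbourhood of $0$ for small $t$. Conversely, since $0$ is the only zero of $f$ on $\overline X$, any given neighbourhood of $0$ contains $X_t(\eps)$ for small $\eps$ and $t$. After decreasing $\eps_0$, the set $X_t(\eps_0)$ is therefore compact for small $t$. The fibres of $f_t$ on it are compact analytic subsets of $X$, hence finite.

Put $D^k_t(\eps)=\pi_k^{-1}(Z_t(\eps))$ for $\eps\le\eps_0$. This is a closed subspace of $X_t(\eps)^k$, so it is compact and $\pi_k$ has finite fibres on it. Moreover, for every $\eps$ there is a ball $B\subset U\times E^k$, and for every ball $B'\subset B$ there is an $\eps'<\eps$, such that
\begin{equation}\label{eq:sandwich}
D^k_t(\eps')\subset D^k_t\cap B'\subset D^k_t\cap B\subset D^k_t(\eps)\qquad\text{for small }t.
\end{equation}
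All four spaces are invariant under $S_k$. The following notion spares us any fibration theorem for them.

\begin{definition}
A family of vector spaces $H_t(\eps)$ with restriction maps is \emph{negligible} if for every $\eps\le\eps_0$ there is an $\eps'<\eps$ such that $H_t(\eps)\to H_t(\eps')$ is zero for small $t$.
\end{definition}

If $H'\to H\to H''$ is an exact sequence of such families and $H'$, $H''$ are negligible, then so is $H$. Indeed, a first restriction takes $H$ into the image of $H'$, and a second one kills that image.

\subsection{Non-isolated complete intersection singularities}

The next theorem is the main step of the proof.

\begin{theorem}\label{thm:extension}
Let $W\subset\CC^a$ be an open neighbourhood of $0$, let $g_t\colon W\to\CC^c$ be a holomorphic family of maps with $g_0(0)=0$, and put $V_t=g_t^{-1}(0)$. Suppose that the set $\Sigma$ of points of $V_0$ where $g_0$ is not a submersion has dimension at most $d$, where $d\ge0$.

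Then every ball $B\subset W$ contains a ball $B'$ with the following property. For small $t$ and $i<a-c-d$, the restriction to $V_t\cap B'$ of any class in $H^i(V_t\cap B)$ extends to a class in $H^i(B')$.
\end{theorem}

The idea is to add $d$ linear forms to $g_t$, which gives a map $G_t$ to $\CC^{c+d}$, and to enlarge a piece of $V_t$ through the sublevel sets of a function of $G_t$ until it contains $B'$. The following lemma shows that only cells of large dimension are attached on the way.

\begin{lemma}\label{lem:index}
Let $G\colon W\to\CC^e$ be holomorphic, and let $\theta\colon\CC^e\to\RR$ be smooth with $\D\theta\ne0$ wherever $\theta>0$. For almost every complex affine map $A\colon\CC^a\to\CC^e$, all critical points of $\theta\circ(G+A)$ with positive value are non-degenerate and have index greater than $a-e$.
\end{lemma}

\begin{proof}
Consider the map $(z,A)\mapsto\D(\theta\circ(G+A))(z)$ on the open set where $\theta(G(z)+A(z))>0$. Adding $L(\,\cdot-z)$ to $A$, with $L$ complex linear, changes its value by $\D\theta\circ L$, which can be any real linear form on $\CC^a$. So this map is a submersion, and parametric transversality gives non-degeneracy for almost every $A$.

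Replace $G$ by $G+A$ and let $z$ be a critical point with positive value and index $\lambda$. The non-zero form $\D\theta$ annihilates the image of $\D G(z)$, so $T=\ker\D G(z)$ has complex dimension greater than $a-e$. On $T$ the Hessian is $\mathcal H(v)=\D\theta(\D^2G(v,v))$, and therefore $\mathcal H(\sqrt{-1}\,v)=-\mathcal H(v)$. The full Hessian is positive definite on a real subspace of codimension $\lambda$. The intersection $T_+$ of this subspace with $T$ satisfies $T_+\cap\sqrt{-1}\,T_+=0$, so it has at most half the real dimension of $T$. Hence $\lambda\ge\dim_\RR T-\dim_\RR T_+\ge\dim_\CC T>a-e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
\emph{A slice and a sphere.}
The set $V_0\setminus(\Sigma\cup\{0\})$ is a manifold, and $\Sigma\setminus\{0\}$ is a countable union of complex manifolds of dimension at most $d$. A linear map $w\colon\CC^a\to\CC^d$ can take any value at a given point $z\neq0$. So by parametric transversality we can choose $w$ having $0$ as a regular value on each of these manifolds. Put $G_t=(g_t,w)$. Then $G_0$ is a submersion at all but countably many points of $G_0^{-1}(0)$. By Sard's theorem there is a sphere $\{|z|^2=r\}$ in the interior of $B$ such that
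\[
(G_0,|z|^2)\ \text{ is a submersion at every point of }\ C=\{G_0=0,\ |z|^2=r\}.
\]

\emph{The function.}
Let $\chi(s)=\exp(-1/s)$ for $s>0$ and $\chi(s)=0$ for $s\le0$. For $\delta>0$ and a holomorphic map $G\colon W\to\CC^c\times\CC^d$, define a function on $B$ by
\begin{equation}\label{eq:phi}
\varphi_G(z)=\theta(G(z))+\chi(|z|^2-r),\qquad\text{where}\quad\theta(v,v')=|v|^2+\chi(|v'|^2-\delta).
\end{equation}
The zero set of $\varphi_{G_t}$ is $V_t\cap K$, where $K=\{|w|^2\le\delta,\ |z|^2\le r\}$ is a neighbourhood of $0$.

As $\delta\to0$, the compact sets $\{\varphi_{G_0}\le\delta,\ |z|^2\ge r\}$ decrease to $C$. We can thus fix $\delta$ so small that $\chi(|z|^2-r)>\delta$ on $\partial B$ and that $G=G_0$ satisfies
\begin{itemize}
\item[(a)] $(G,|z|^2)$ is a submersion wherever $\varphi_G\le\delta$ and $|z|^2\ge r$.
\end{itemize}
Since $\varphi_{G_0}(0)=0$, we can next fix a ball $B'\subset K$ so that $G=G_0$ satisfies
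\begin{itemize}
\item[(b)] $\varphi_G<\delta$ on $B'$.
\end{itemize}
By compactness, both conditions persist under $C^1$-small changes of $G$ on $B$. So they hold for $G=G_t$ when $t$ is small.

\emph{The extension.}
Fix such a $t$ and a class $\alpha\in H^i(V_t\cap B)$. It extends to an open neighbourhood $\Omega$ of the compact set $V_t\cap B$ in $B$. For sufficiently small $\gamma\in(0,\delta)$, the map $G=G_t$ also satisfies the open condition
\begin{itemize}
\item[(c)] $\varphi_G<\gamma$ on $V_t\cap B'$, and $\varphi_G>\gamma$ on $B\setminus\Omega$.
\end{itemize}
Take $G=G_t+A$, with $A$ as in Lemma \ref{lem:index} and so small that (a), (b) and (c) still hold.

The function $\varphi_G$ is the composite of $(G,|z|^2)$ with $\theta(v,v')+\chi(s-r)$, and the latter has no critical points where it is positive. By (a), every critical point of $\varphi_G$ with value in $(0,\delta]$ therefore lies in $\{|z|^2<r\}$. There $\varphi_G=\theta\circ G$, so these points are non-degenerate of index greater than $a-c-d$.

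Choose regular values $\gamma'<\delta'$ slightly below $\gamma$ and $\delta$, and put $M'=\{\varphi_G\le\gamma'\}$ and $M=\{\varphi_G\le\delta'\}$. These are compact subsets of the interior of $B$, and by (b) and (c)
\[
V_t\cap B'\subset M'\subset\Omega,\qquad B'\subset M.
\]
By Morse theory \cite[\S3]{Milnor63}, $M$ is obtained from $M'$, up to homotopy, by attaching cells of dimension greater than $a-c-d\ge i+1$. Thus $H^{i+1}(M,M')=0$, and $\alpha|_{M'}$ extends to $M$. Its restriction to $B'$ is the required class.
\end{proof}

Let $\Alt H^i$ denote the subspace of $H^i$ on which $S_k$ acts by the sign.

\begin{corollary}\label{cor:negligible}
Let $f$ be as in Theorem \ref{thm:main} and let $(k,i)\ne(1,0)$. Then $\Alt H^i(D^k_t(\eps))$ is negligible, unless $1<k\le N/(N-n)$ and $m_k-d\le i\le m_k$.
\end{corollary}

\begin{proof}
By \eqref{eq:sandwich} it suffices to find, in every sufficiently small ball $B$, a ball $B'$ such that the restriction $\Alt H^i(D^k_t\cap B)\to\Alt H^i(D^k_t\cap B')$ is zero for small $t$. For $k=1$ the space $D^k_t\cap B$ is a ball. If $g^k_0(0)\ne0$, as is the case for $k>N/(N-n)$, it is empty. So let $k\ge2$ and $g^k_0(0)=0$.

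If $i<m_k-d$, Theorem \ref{thm:extension} applies to $g^k_t$ by Lemma \ref{lem:submersion}, with $a-c=m_k$. Every restricted class extends to a ball. It is therefore zero if $i>0$ and a constant function if $i=0$, and an alternating constant function is zero.

If $i>m_k$, take any smaller ball $B'$. The restriction factors through the cohomology of $D^k_t\cap\operatorname{int}B$. This is a Stein space, of dimension at most $m_k$ by upper semicontinuity of fibre dimension. A Stein space has no homology above its complex dimension (\cite{AF} for manifolds, \cite{Narasimhan} in general), so the restriction is zero.
\end{proof}

\section{Alternating cohomology}

\subsection{A resolution of the constant sheaf on the image}

Let $\mathcal A^k$ be the sheaf on $Z_t(\eps_0)$ whose sections over an open set $O$ are the alternating locally constant functions $\pi_k^{-1}(O)\to\QQ$. It is the direct summand of $(\pi_k)_*\QQ$ on which $S_k$ acts by the sign. Since $\pi_k$ is proper with finite fibres, the stalk of $\mathcal A^k$ at $y$ consists of the alternating functions on $\pi_k^{-1}(y)$, and
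\begin{equation}\label{eq:alt}
H^i(Z_t(\eps),\mathcal A^k)=\Alt H^i(D^k_t(\eps)),
\end{equation}
compatibly with restriction. Define $\mathcal A^k\to\mathcal A^{k+1}$ as the alternating sum of the pullbacks along the $k+1$ maps $D^{k+1}_t\to D^k_t$ which omit one $x_j$.

\begin{lemma}[\cite{GM}]\label{lem:resolution}
The sequence $0\to\QQ\to\mathcal A^1\to\mathcal A^2\to\cdots$ is exact.
\end{lemma}

\begin{proof}
The set $\pi_k^{-1}(y)$ consists of all $k$-tuples of distinct points of $f_t^{-1}(y)$ and possibly some tuples with a repetition. Alternating functions vanish on the latter. So the sequence of stalks at $y$ is the augmented cochain complex of the simplex with the non-empty vertex set $f_t^{-1}(y)$, which is exact.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eq:sandwich} with $k=1$, for suitable $\eps'$ the homotopy equivalence \eqref{eq:radius} factors through the image of a ball under $f_t$. Hence $Z_t$ is connected, which settles the case $q=0$.

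Let $q>0$ not be of the form \eqref{eq:degrees}. The degrees listed there are the numbers $m_k+(k-1)-s$. So by Corollary \ref{cor:negligible} and \eqref{eq:alt}, the family $H^{q-k+1}(Z_t(\eps),\mathcal A^k)$ is negligible for every $k\ge1$.

Put $\mathcal K^k=\ker(\mathcal A^k\to\mathcal A^{k+1})$. By Lemma \ref{lem:resolution} we have $\mathcal K^1=\QQ$ and short exact sequences $0\to\mathcal K^k\to\mathcal A^k\to\mathcal K^{k+1}\to0$. They give exact sequences
\[
H^{q-k}(Z_t(\eps),\mathcal K^{k+1})\to H^{q-k+1}(Z_t(\eps),\mathcal K^k)\to H^{q-k+1}(Z_t(\eps),\mathcal A^k).
\]
The left term is zero for $k=q+1$. By descending induction, the middle term is negligible for $k=q+1,\dots,1$. For $k=1$ it is $H^q(Z_t(\eps))$, whose restriction maps are isomorphisms by \eqref{eq:radius}. Therefore $H^q(Z_t)=0$.

Finally, for $N=n+1$ formula \eqref{eq:degrees} reads $q=n-s$ for every $k$. \qed

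\subsection{Revisiting the example}

In Example \ref{ex:edge} the space $D^3_t$ is empty, and $D^2_t$ is given by $x_2=-x_1$, $x_1^2=-t$. So $f$ is dimensionally correct, and $D^2_t(\eps)$ consists of two discs exchanged by $S_2$. The function equal to $1$ on one disc and $-1$ on the other is an alternating class of degree $0=m_2-d$. It does not extend to a ball meeting the discs, and its image under the connecting map of $0\to\QQ\to\mathcal A^1\to\mathcal A^2\to0$ generates $H^1(Z_t)$. Thus neither the range in Theorem \ref{thm:extension} nor the bound $s\le d$ in Theorem \ref{thm:main} can be improved in general.

\end{document}
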